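# A short proof of positivity and global $H^1$-stability for the nonuniform L2-$1_\sigma$ method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quan and Wu proved that the L2-$1_\sigma$ discretization of the Caputo derivative is positive definite on a class of nonuniform meshes, and deduced global-in-time $H^1$-stability for subdiffusion. We give a short, self-contained proof with the same constants. It consists of one telescoping identity and the observation that a nodal basis function changes sign at most once. The same identity, with no sign argument, gives positivity and stability whenever all step ratios are at least $1/5$. The best earlier lower bound known to us lies between $0.3865$ and $0.4037$, depending on the order of the derivative.

## 1. Setting and results

Fix $0<\alpha<1$, $\sigma=1-\alpha/2$, and a mesh $0=t_0<t_1<\cdots$. Put

$$
\tau_k=t_k-t_{k-1},\qquad \rho_k=\frac{\tau_k}{\tau_{k-1}},\qquad t_k^*=t_{k-1}+\sigma\tau_k,\qquad \omega_k=(\sigma\tau_k)^{-\alpha}.
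$$

For a sequence $z=(z^j)_{j\ge0}$, define a continuous function $\Pi z$ as follows. On $(-\infty,0]$ it equals $z^0$. On $[t_{j-1},t_j]$ it is the quadratic that interpolates $z$ at $t_{j-1},t_j,t_{j+1}$.

Let $u^0,u^1,\dots$ lie in a real Hilbert space $H$, such as $L^2(\Omega)$, and write $\delta_k=u^k-u^{k-1}$. Alikhanov's L2-$1_\sigma$ derivative [1] is defined by

$$
\Gamma(1-\alpha)\,L_ku=\int_0^{t_{k-1}}\frac{(\Pi u)'(s)}{(t_k^*-s)^{\alpha}}\,ds+\frac{\sigma\omega_k}{1-\alpha}\,\delta_k. \tag{1}
$$

Let $c_k$ be the coefficient of $u^k$ in this integral, so that $c_1=0$. It is denoted $c^k_{k-1}$ in [7]. We study the quadratic form

$$
\mathcal B_n=\sum_{k=1}^n\langle L_ku,\delta_k\rangle .
$$

**Theorem 1 (Quan–Wu [7]).** *Suppose that*

$$
3+\frac1{\rho_{j+1}}\ \ge\ \frac1{\rho_j^2(1+\rho_j)}\qquad\text{for all } j\ge2. \tag{M}
$$

*Then, for every $n\ge1$,*

$$
\mathcal B_n\ \ge\ \frac1{2\Gamma(2-\alpha)}\sum_{k=1}^n g_k\|\delta_k\|^2,
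$$

*where*

$$
g_k=\begin{cases}
\omega_1\big(2\sigma-(1-\alpha)\rho_2^{-\alpha}\big), & k=1,\\[2pt]
(1-\alpha)c_k+\omega_k\big(1-\alpha(1-\alpha)I(\rho_{k+1})\big), & 2\le k\le n-1,\\[2pt]
(1-\alpha)c_n+\omega_n, & k=n\ge2,
\end{cases}
$$

$$
I(\rho)=\frac1{(1+\rho)\rho^\alpha}\int_0^1\frac{\theta(\rho+\theta)}{\sigma\rho+\theta}\,d\theta .
$$

*If moreover $\rho_j\ge1/4$ for all $j\ge2$, then every $g_k$ is positive.*

This contains the full statement in [7]. The hypothesis there has two parts. The first is $\rho_j>\rho_*\approx0.356341$, which implies $\rho_j\ge1/4$. The second is

$$
\rho_{j+1}\le\frac{\rho_j^2(1+\rho_j)}{1-3\rho_j^2(1+\rho_j)}\qquad\text{whenever }\rho_j<\eta,
$$

where $\eta\approx0.475329$ solves $3\eta^2(1+\eta)=1$. This is (M) rearranged.

The next result is new.

**Theorem 2.** *On every mesh, and for every $n\ge1$,*

$$
\mathcal B_n\ \ge\ \frac1{2\Gamma(2-\alpha)}\sum_{k=1}^n\gamma_k\,\omega_k\|\delta_k\|^2,
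$$

*where $\gamma_1=1-\alpha(1-\alpha)$ and*

$$
\gamma_k=1-\alpha(1-\alpha)\Big(1+\frac1{6\rho_k^2(1+\rho_k)^2}\Big)\qquad(k\ge2).
$$

*If $\rho_j\ge1/5$ for all $j\ge2$, then every $\gamma_k$ exceeds $1/40$.*

Now let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $H=L^2(\Omega)$. Let $C_\Omega$ be the Poincaré constant, so that $\|v\|\le C_\Omega\|\nabla v\|$ on $H^1_0(\Omega)$. The L2-$1_\sigma$ scheme for $\partial_t^\alpha u=\Delta u+f$ is

$$
L_ku=\Delta\big(\sigma u^k+(1-\sigma)u^{k-1}\big)+f(t_k^*),\qquad u^k\in H_0^1(\Omega). \tag{2}
$$

**Theorem 3.** *Let $u^0\in H^1_0(\Omega)$, and let $f:[0,\infty)\to L^2(\Omega)$ be bounded and of bounded variation. Put $C_f=2\sup_t\|f(t)\|+\operatorname{Var}f$. If $\rho_j\ge1/5$ for all $j\ge2$, then*

$$
\|\nabla u^n\|\le\|\nabla u^0\|+2C_fC_\Omega\qquad\text{for all }n\ge1.
$$

This is the global-in-time stability theorem of [7], with the same constant, on a strictly larger class of meshes. The $L^2$ error estimate in [7] is a separate result that does not use positivity, and we do not treat it.

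### Earlier work

Positivity of $\mathcal B_n$ on nonuniform meshes was posed as an open problem by Liao, Tang and Zhou [3]. Quan and Wu [7] solved it. Their proof uses ten sign and monotonicity properties of the discrete coefficients, proved as in [8], a matrix positivity criterion from [6], and a four-case estimate of a diagonal remainder. The paper [9] follows the same route for the fast version of the scheme.

Liao, Zhu and Sun [4] replaced the matrix criterion by a sum-of-squares identity, called a discrete gradient structure. They obtained positivity, with different constants, for $\rho_j\ge r_\star(\alpha)$, where $0.3865<r_\star(\alpha)<0.4037$. Their argument needs three monotonicity and convexity properties of modified discrete kernels. The proof of these takes a separate section, which the authors call "rather technical and lengthy". Theirs is the weakest uniform ratio bound that we know of, and it is the one quoted in the recent paper [10].

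### What is new

We work with the interpolant rather than the matrix of discrete coefficients. In the proof of Theorem 1, all the coefficient analysis reduces to the single inequality (9). In Theorems 2 and 3 even that is unnecessary, because the memory terms are integrals of squares against positive weights. This is what lowers the admissible ratio to $1/5$.

The underlying idea is the history energy

$$
\int_{-\infty}^t(t-s)^{-1-\alpha}\|u(t)-u(s)\|^2\,ds .
$$

Energies of this type are classical in viscoelasticity [2], and this one was used for time-fractional equations by Quan, Tang, Wang and Yang [5]. Version (a) of the identity below, expanded in nodal values, is a sum-of-squares identity of the kind used in [4]. No result of these papers is used in our proofs.

## 2. One identity

For $s\le t_{k-1}$ let $K_k(s)=\alpha(t_k^*-s)^{-1-\alpha}$. This is the $s$-derivative of $(t_k^*-s)^{-\alpha}$, so $\int_{-\infty}^{t_{k-1}}K_k\,ds=\omega_k$. The function $\Pi u-u^{k-1}$ is constant on $(-\infty,0]$ and vanishes at $t_{k-1}$. Integrating by parts in (1) therefore gives

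$$
\Gamma(1-\alpha)L_ku=\int_{-\infty}^{t_{k-1}}K_k\,(u^{k-1}-\Pi u)\,ds+\frac{\sigma\omega_k}{1-\alpha}\,\delta_k. \tag{3}
$$

We measure the squared distance from $u^k$ to the past in one of two ways.

- **(a)** Square, then interpolate: $V_k=\Pi z_k$, where $z_k^j=\|u^k-u^j\|^2$.
- **(b)** Interpolate, then square: $V_k=\|u^k-\Pi u\|^2$.

Fix $n$. Let $F_k=K_k-K_{k+1}$ for $k<n$, and let $F_n=K_n$. Since $t_k^*<t_{k+1}^*$, we have $K_k>K_{k+1}>0$ and $K_k'>K_{k+1}'>0$. Hence *each $F_k$ is positive and increasing on $(-\infty,t_{k-1}]$.* Define memory terms $D_k$ and local terms $J_k$ by

$$
D_k=\int_{-\infty}^{t_{k-1}}F_kV_k\,ds,\qquad J_k=\int_{t_{k-1}}^{t_k}K_{k+1}V_k\,ds .
$$

**Lemma.** *On every mesh, with either choice (a) or (b),*

$$
2\Gamma(1-\alpha)\,\mathcal B_n=\sum_{k=1}^n\frac{\omega_k}{1-\alpha}\|\delta_k\|^2+\sum_{k=1}^nD_k-\sum_{k=1}^{n-1}J_k. \tag{4}
$$

*Proof.* For every $x\in H$,

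$$
2\langle u^{k-1}-x,\delta_k\rangle=\|u^k-x\|^2-\|u^{k-1}-x\|^2-\|\delta_k\|^2 .
$$

For (a), take $x=u^j$ and apply $\Pi$, which is linear and reproduces constants. For (b), take $x=\Pi u(s)$. In both cases

$$
2\langle u^{k-1}-\Pi u,\delta_k\rangle=V_k-V_{k-1}-\|\delta_k\|^2 .
$$

Pair (3) with $2\delta_k$ and use $\frac{2\sigma}{1-\alpha}-1=\frac1{1-\alpha}$. This gives

$$
2\Gamma(1-\alpha)\langle L_ku,\delta_k\rangle=\frac{\omega_k}{1-\alpha}\|\delta_k\|^2+\int_{-\infty}^{t_{k-1}}K_k\,(V_k-V_{k-1})\,ds. \tag{5}
$$

Sum over $k=1,\dots,n$. For $1\le k<n$, the two terms containing $V_k$ add up to $D_k-J_k$. The term containing $V_n$ is $D_n$. The term containing $V_0$ vanishes, since $V_0=0$ on $(-\infty,0]$. ∎

We also need the Lagrange form of $\Pi$ on one interval. On $[t_{k-1},t_k]$ write $s=t_k-\theta\tau_k$ with $0\le\theta\le1$, and put $\rho=\rho_{k+1}$. The three nodes correspond to $\theta=1,0,-\rho$, so

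$$
\Pi z=p\,z^{k-1}+r\,z^k-q\,z^{k+1}, \tag{6}
$$

where

$$
p=\frac{\theta(\rho+\theta)}{1+\rho},\qquad r=\frac{(1-\theta)(\rho+\theta)}{\rho},\qquad q=\frac{\theta(1-\theta)}{\rho(1+\rho)} .
$$

These functions are nonnegative, with $p+r-q=1$ and $p\le\theta$. In the variable $\theta$, the measure $K_{k+1}\,ds$ becomes $m\,d\theta$, where

$$
m(\theta)=\alpha\,\tau_k^{-\alpha}(\sigma\rho+\theta)^{-1-\alpha}. \tag{7}
$$

Reading off the coefficient of $u^{k+1}$ in the integral in (3), at level $k+1$, gives

$$
c_{k+1}=\int_0^1mq\,d\theta>0. \tag{8}
$$

## 3. Proof of Theorem 1

For $n=1$, (1) gives $2\Gamma(2-\alpha)\mathcal B_1=2\sigma\omega_1\|\delta_1\|^2\ge g_1\|\delta_1\|^2$. Let $n\ge2$, and use choice (a).

**The memory terms are nonnegative.** Let $\Phi_j$ be the image under $\Pi$ of the $j$-th unit sequence. Since $z_k^k=0$,

$$
D_k=\sum_{j=0}^{k-1}\|u^k-u^j\|^2\int_{-\infty}^{t_{k-1}}F_k\Phi_j\,ds .
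$$

By (6), $\Phi_0$ and $\Phi_1$ are nonnegative. For $2\le j\le k-1$, the function $\Phi_j$ vanishes before $t_{j-2}$, equals $-q$ on $[t_{j-2},t_{j-1}]$, equals $r$ on $[t_{j-1},t_j]$, and is nonnegative afterwards. So it changes sign only at $t_{j-1}$, from negative to positive. Since $F_k$ is positive and increasing,

$$
\int_{-\infty}^{t_{k-1}}F_k\Phi_j\,ds\ \ge\ F_k(t_{j-1})\int_{t_{j-2}}^{t_j}\Phi_j\,ds
=F_k(t_{j-1})\,\frac{\tau_j}6\Big(3+\frac1{\rho_{j+1}}-\frac1{\rho_j^2(1+\rho_j)}\Big). \tag{9}
$$

Here we used $\int_0^1r\,d\theta=\frac12+\frac1{6\rho}$ with $\rho=\rho_{j+1}$, and $\int_0^1q\,d\theta=\frac1{6\rho(1+\rho)}$ with $\rho=\rho_j$ and $\tau_{j-1}=\tau_j/\rho_j$. Condition (M) says exactly that the last bracket in (9) is nonnegative. Hence $D_k\ge0$.

**The local terms give the constants.** By (6), $V_k=p\|\delta_k\|^2-q\|\delta_{k+1}\|^2$ on $[t_{k-1},t_k]$. By (8),

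$$
J_k=P_k\|\delta_k\|^2-c_{k+1}\|\delta_{k+1}\|^2,\qquad P_k=\int_0^1mp\,d\theta .
$$

Dropping $D_2,\dots,D_n$ from (4), we obtain

$$
2\Gamma(1-\alpha)\mathcal B_n\ \ge\ \sum_{k=1}^n\Big(\frac{\omega_k}{1-\alpha}+c_k\Big)\|\delta_k\|^2-\sum_{k=1}^{n-1}P_k\|\delta_k\|^2+D_1. \tag{10}
$$

The bound $(\sigma\rho+\theta)^{-\alpha}\le(\sigma\rho)^{-\alpha}$ in (7) gives $P_k\le\alpha\omega_kI(\rho_{k+1})$, which we use for $2\le k\le n-1$. For $k=1$, we have $V_1=\|\delta_1\|^2$ on $(-\infty,0]$ and $p\le1$, so

$$
D_1-P_1\|\delta_1\|^2\ \ge\ \Big(\int_{-\infty}^0K_1\,ds-\int_{-\infty}^{t_1}K_2\,ds\Big)\|\delta_1\|^2=\omega_1(1-\rho_2^{-\alpha})\|\delta_1\|^2 .
$$

Insert these two bounds into (10) and multiply by $1-\alpha$. The result is

$$
2\Gamma(2-\alpha)\mathcal B_n\ge\sum_{k=1}^ng_k\|\delta_k\|^2 .
$$

**The constants are positive.** Suppose all ratios are at least $1/4$. The integrand in $I(\rho)$ is at most $1+\rho$, so $I(\rho)\le\rho^{-\alpha}<4$. Since $\alpha(1-\alpha)\le1/4$ and $c_k>0$, we get $g_k>0$ for $k\ge2$. By convexity, $\rho_2^{-\alpha}\le4^\alpha\le1+3\alpha$, so $g_1\ge\omega_1\big(1-3\alpha(1-\alpha)\big)>0$. ∎

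## 4. Proof of Theorem 2

Use choice (b). Now $V_k\ge0$, so $D_k\ge0$ on every mesh, and it remains only to bound $J_k$. By (6), on $[t_{k-1},t_k]$,

$$
V_k=\|p\,\delta_k+q\,\delta_{k+1}\|^2\le2p^2\|\delta_k\|^2+2q^2\|\delta_{k+1}\|^2 .
$$

Since $\sigma\rho+\theta$ is at least $\theta$ and at least $\sigma(\rho+\theta)$, formula (7) gives $\theta m\le\alpha\omega_k(\rho+\theta)^{-\alpha}$. Therefore

$$
mp\le\alpha\omega_k\frac{(\rho+\theta)^{1-\alpha}}{1+\rho}\le\alpha\omega_k,
\qquad
\theta m\le\alpha\omega_k\rho^{-\alpha}=\alpha\omega_{k+1}.
$$

Using $\int_0^1p\,d\theta\le\frac12$ and $\int_0^1\theta(1-\theta)^2\,d\theta=\frac1{12}$, we get

$$
J_k\le\alpha\omega_k\|\delta_k\|^2+\frac{\alpha\,\omega_{k+1}}{6\rho_{k+1}^2(1+\rho_{k+1})^2}\|\delta_{k+1}\|^2. \tag{11}
$$

Insert (11) into (4) and multiply by $1-\alpha$. This is the stated inequality.

Finally, $\gamma_1\ge3/4$. If $\rho_k\ge1/5$, then $6\rho_k^2(1+\rho_k)^2\ge216/625$, and so

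$$
\gamma_k\ge1-\frac14\Big(1+\frac{625}{216}\Big)=\frac{23}{864}>\frac1{40}. \qquad ∎
$$

## 5. Proof of Theorem 3

This last step is the standard energy argument, as in [7]. By (1) and (8), the coefficient of $u^k$ in $L_ku$ is positive. So (2) has a unique weak solution at each step, by the Lax–Milgram theorem.

Write $f^k=f(t_k^*)$ and note that

$$
\sigma u^k+(1-\sigma)u^{k-1}=\tfrac12(u^k+u^{k-1})+\tfrac{1-\alpha}2\,\delta_k .
$$

Test (2) with $2\delta_k$ and sum over $k$:

$$
2\mathcal B_n+\|\nabla u^n\|^2+(1-\alpha)\sum_{k=1}^n\|\nabla\delta_k\|^2=\|\nabla u^0\|^2+2\sum_{k=1}^n\langle f^k,\delta_k\rangle .
$$

Fix $N$ and let $X=\max_{0\le k\le N}\|\nabla u^k\|$. For $1\le n\le N$, summation by parts gives

$$
\sum_{k=1}^n\langle f^k,\delta_k\rangle=\langle f^n,u^n\rangle-\langle f^1,u^0\rangle-\sum_{k=2}^n\langle f^k-f^{k-1},u^{k-1}\rangle\le C_fC_\Omega X .
$$

By Theorem 2, $\mathcal B_n\ge0$. Taking the maximum over $n\le N$ yields

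$$
X^2\le\|\nabla u^0\|^2+2C_fC_\Omega X\le\big(\|\nabla u^0\|+2C_fC_\Omega\big)X .
$$

Hence $X\le\|\nabla u^0\|+2C_fC_\Omega$ for every $N$. ∎

## 6. Two remarks

**A step-by-step energy law.** With choice (b), put $E_0=0$ and

$$
E_k=\int_{-\infty}^{t_{k-1}}K_k\|u^k-\Pi u\|^2\,ds+\alpha\omega_k\|\delta_k\|^2\ \ge0 .
$$

This involves only $u^0,\dots,u^k$. In (5), bound the term containing $V_{k-1}$ by using $K_k\le K_{k-1}$ on $(-\infty,t_{k-2}]$ and (11) on $[t_{k-2},t_{k-1}]$. For $k=1$ that term is zero. We obtain

$$
2\Gamma(1-\alpha)\langle L_ku,\delta_k\rangle\ \ge\ E_k-E_{k-1}+\frac{\gamma_k\omega_k}{1-\alpha}\|\delta_k\|^2 .
$$

So a discrete gradient inequality of the kind proved in [4], with a different energy and dissipation constant, holds for all ratios $\rho_j\ge1/5$.

**Positivity needs some mesh restriction.** We have not optimized the number $1/5$, but positivity fails on arbitrary meshes for every $\alpha$. Take $H=\mathbb R$, a fixed $y>0$, and

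$$
(\tau_1,\tau_2,\tau_3)=(1,\varepsilon,1),\qquad (u^0,u^1,u^2,u^3)=(0,0,\varepsilon,\varepsilon-y).
$$

By (6), $\Pi u=-\theta(1-\theta)/(1+\varepsilon)$ on $[0,1]$. Let $\varepsilon\to0$ in (3). Since $\theta m\le\alpha\theta^{-\alpha}$ on the first interval, $L_2u$ stays bounded, so $\delta_2L_2u\to0$. Both $K_3$ and $\Pi u$ stay bounded on the shrinking interval $[t_1,t_2]$. It follows that

$$
\Gamma(1-\alpha)\mathcal B_3\ \longrightarrow\ \frac{\sigma^{1-\alpha}}{1-\alpha}\,y^2-\alpha y\int_0^1\frac{\theta(1-\theta)}{(\sigma+\theta)^{1+\alpha}}\,d\theta ,
$$

which is negative when $y$ is small.
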